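\documentclass[12pt]{amsart}
\usepackage{amsfonts}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\Omega}
\newcommand{\db}{\overline{\partial}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Complex manifolds in the boundary and non-compactness]
{Complex manifolds in the boundary, fractional powers, and
non-compactness of the $\overline{\partial}$-Neumann operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of a theorem of \c{S}ahuto\u{g}lu and
Straube: if the boundary of a smooth bounded pseudoconvex domain
contains a complex manifold, and is strictly pseudoconvex transverse to
it at one point, then $\db$ has no compact solution operator on
$(0,1)$-forms. The proof consists of a second order Taylor expansion
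and an integral in polar coordinates. It uses neither the Bergman
kernel nor $L^2$ extension, and it only requires the boundary to be
$C^2$ and pseudoconvex near the point in question.
\end{abstract}

\maketitle

\section{Introduction and results}

Let $\D$ be a domain in $\C^n$. By a solution operator for $\db$ on
$(0,1)$-forms we mean a bounded linear map
$T:L^2_{(0,1)}(\D)\cap\ker\db\to L^2(\D)$ with $\db T\alpha=\alpha$.
When $\D$ is bounded and pseudoconvex, the $\db$-Neumann operator $N$
provides one, namely $\db^*N$, and this operator is compact whenever
$N$ is (\cite{FS01}, Lemma 1). So to show that $N$ is not compact, it
suffices to rule out compact solution operators. For background on
compactness and its consequences, see \cite{FS01, St10}.

Analytic discs in the boundary rule out such operators on bounded
pseudoconvex Lipschitz domains in $\C^2$ (a result usually attributed
to Catlin; see \cite{FS01}, Proposition 9) and on bounded convex
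domains (\cite{FS98}). In general they do not: in a recent preprint,
Wang, Yuan, and Zhang construct a smooth bounded pseudoconvex domain in
$\C^3$ with a disc in the boundary and with $N$ compact (\cite{WYZ}).
Some control in the directions transverse to the disc is therefore
needed. The following theorem provides it through the Levi form. For
smooth bounded pseudoconvex domains it is due to \c{S}ahuto\u{g}lu and
Straube (\cite{SS06}, Theorem 1). We state it with only the hypotheses
that our proof uses.

\begin{theorem}\label{main}
Let $\D$ be a domain in $\C^n$, $n\geq 2$, whose boundary is $C^2$,
with positive semidefinite Levi form, near $P\in b\D$. Let
$1\leq k\leq n-1$, and suppose that the null space of the Levi form at
$P$ has dimension at most $k$. If $b\D$ contains a $k$-dimensional
complex manifold $M$ through $P$, then $\db$ has no compact solution
operator on $(0,1)$-forms. In particular, if $\D$ is also bounded and
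pseudoconvex, then $N$ is not compact.
\end{theorem}

The proof in \cite{SS06} has three main ingredients. The first is a
coordinate system in which the real normal to $b\D$ is constant along
$M$; it rests on work of Bedford and Forn\ae ss (\cite{BF81}) and, for
$k>1$, on further results from \cite{BS93, StSu02}. The second is the
non-compactness of a restriction map between Bergman spaces on a slice
transverse to $M$, obtained from the boundary regularity of the Bergman
kernel and from H\"ormander's asymptotics (\cite{H65}). The third is
the Ohsawa--Takegoshi theorem (\cite{OT87}), which extends functions
from the slice. The account in \cite{St10}, Theorem 4.21, follows this
plan, as does Dall'Ara's extension to transverse finite type in $\C^3$
(\cite{D18}). \v{C}u\v{c}kovi\'c and \c{S}ahuto\u{g}lu, in their
version for Hankel operators (\cite{CS09}), work with the Bergman
kernel of $\D$ itself. They still need the special coordinates, as well
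as a lower bound for the kernel in terms of the rank of the Levi form.

We need none of the three ingredients. The point is that it is enough
to make the \emph{complex} tangent space constant along $M$, and this
takes one application of the Cauchy--Schwarz inequality. The real
normal may still turn, but near $P$ it turns only slightly. As a
result, $\D$ lies locally between two explicit regions, each a product
of a ball in $M$ with a family of balls over a plane sector. Fractional
powers of a single coordinate have comparable norms on the two regions,
and they replace the extended Bergman kernels.

The closest earlier argument is the one in $\C^2$ given by Fu and
Straube (\cite{FS01}, Proposition 9), which in turn adapts ideas from
\cite{C81, DP81}. From it we take the use of normalized powers on an
inner and an outer sector, and the cutoff. Our last step is the
orthogonality argument from the rounded bidisc example of Ligocka and
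Krantz (see \cite{K88} and \cite{FS01}, section 4). That
pseudoconvexity forces certain Taylor coefficients to be holomorphic
along $M$ is known from \cite{BF81, SS06, D18}, and an inner region of
the same kind as ours occurs in \cite{D18}. What we add is the
observation that the two-sided estimate \eqref{sandwich} below is both
easy to obtain and sufficient to run the two-dimensional argument in
every dimension. Theorem \ref{main} is proved in section 2.

The same functions also handle forms of higher degree. For smooth
bounded pseudoconvex domains, non-compactness in these degrees is known
from \cite{Sa06} and \cite{St10}, Theorem 4.21. We give the few
additional lines in section 3.

\begin{proposition}\label{higher}
Under the hypotheses of Theorem \ref{main}, $\db$ has no compact
solution operator on $(0,q)$-forms for any $q$ with $1\leq q\leq k$.
\end{proposition}

\section{Proof of Theorem \ref{main}}

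Put $d=n-1-k$. We use coordinates
$(w,z,\zeta)\in\C^k\times\C^d\times\C$. When $d=0$, the variable $z$ is
simply omitted. Subscripts on a defining function $\rho$ denote partial
derivatives, and $L$ denotes the Levi form. Recall that neither the
semidefiniteness of $L$ nor the dimension of its null space depends on
the choice of holomorphic coordinates.

\begin{lemma}\label{taylor}
Let $\rho$ be a $C^2$ defining function for $\D$ near $P$. There are
holomorphic coordinates centered at $P$ in which
\[
\rho(w,z,\zeta)=\re\zeta+|z|^2+o\big(|\zeta|+|z|^2\big)
\qquad\text{as }(w,z,\zeta)\to 0 .
\]
\end{lemma}

Start with coordinates centered at $P$ in which $M=\{z=0,\ \zeta=0\}$.
Since $\rho(w,0,0)\equiv 0$, a linear change in $(z,\zeta)$ gives
$2\,\partial\rho(0)=d\zeta$. The functions
\[
a_j(w)=\rho_{z_j}(w,0,0)/\rho_{\zeta}(w,0,0),\qquad 1\leq j\leq d,
\]
are $C^1$ near $0$ and vanish at $0$. Along $M$, the fields
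$W_l=\partial/\partial w_l$ and
$Z_j=\partial/\partial z_j-a_j\,\partial/\partial\zeta$ are complex
tangential, and $L(W_l,\overline{W_l})=\rho_{w_l\overline w_l}=0$.
Because $L$ is semidefinite, the Cauchy--Schwarz inequality puts $W_l$
in the null space of $L$. Hence, on $M$,
\[
0=L(Z_j,\overline{W_l})
=\rho_{z_j\overline w_l}-a_j\,\rho_{\zeta\overline w_l}
=\rho_\zeta\,\frac{\partial a_j}{\partial\overline w_l}\, .
\]
So the $a_j$ are holomorphic, and we may take $\zeta+\sum_j a_j(w)z_j$
as the new coordinate $\zeta$. This changes neither the equations of
$M$ nor the identity $2\,\partial\rho(0)=d\zeta$, and it turns $Z_j$
into $\partial/\partial z_j$. Thus $\rho_{z_j}(w,0,0)\equiv 0$.

For each $w$, the function $z\mapsto\rho(w,z,0)$ now vanishes at $z=0$
together with its gradient. Apply Taylor's formula in $z$ and the mean
value theorem in $\zeta$. As the derivatives of $\rho$ up to order two
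are continuous, we get, as $(w,z,\zeta)\to0$,
\begin{align*}
\rho(w,z,0)&=\re Q(z)+H(z)+o(|z|^2),\\
\rho(w,z,\zeta)-\rho(w,z,0)&=\re\zeta+o(|\zeta|),
\end{align*}
where $Q(z)=\sum\rho_{z_iz_j}(0)z_iz_j$ and
$H(z)=\sum\rho_{z_i\overline z_j}(0)z_i\overline z_j$. By hypothesis,
the $k$ null vectors $W_l$ span the whole null space of $L$ at $P$.
Therefore $H$ is positive definite, and after a linear change in $z$ we
have $H(z)=|z|^2$. Finally, take $\zeta+Q(z)$ as the new coordinate
$\zeta$. This alters $|\zeta|+|z|^2$ only by a factor that is bounded
above and below, so adding the two expansions proves Lemma
\ref{taylor}.
\medskip

We work in these coordinates from now on. Choose $\delta>0$ so small
that $U=\{|w|<2\delta,\ |z|^2<2\delta,\ |\zeta|<2\delta\}$ is
relatively compact in the coordinate patch, and that the error term in
Lemma \ref{taylor} is at most $\frac12(|\zeta|+|z|^2)$ in modulus on
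$U$. On $U$, $L^2$-norms in the old and the new coordinates are then
equivalent, and
\begin{equation}\label{sandwich}
\re\zeta-\tfrac12|\zeta|+\tfrac12|z|^2\;\leq\;\rho\;\leq\;
\re\zeta+\tfrac12|\zeta|+\tfrac32|z|^2 .
\end{equation}
Let $B=\{w\in\C^k:|w|<\delta\}$, and set
\begin{align*}
E&=\{(z,\zeta):\ |\zeta|<\delta,\ \ \re\zeta<-\tfrac34|\zeta|,\ \
|z|^2<\tfrac16|\zeta|\},\\
F&=\{(z,\zeta):\ |\zeta|<2\delta,\ \ \zeta\notin[0,\infty),\ \
|z|^2<3|\zeta|\}.
\end{align*}
The right side of \eqref{sandwich} is negative when $(z,\zeta)\in E$.
Where $\rho<0$, the left side gives $|z|^2<|\zeta|-2\re\zeta$, which
forces $(z,\zeta)\in F$. Thus
\begin{equation}\label{incl}
\overline B\times E\;\subset\;\D\cap U\;\subset\;2B\times F .
\end{equation}

For $0<\eps<1$, use the principal branch to define
\[
f_\eps(\zeta)=\sqrt{\eps}\,(-\zeta)^{\eps-1-d/2},
\qquad\zeta\notin[0,\infty).
\]
By \eqref{incl}, $f_\eps$ is holomorphic on $\D\cap U$. Each of $E$ and
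$F$ lies over a sector in the $\zeta$-plane, of radius $R=\delta$ or
$R=2\delta$, and its fiber over $\zeta$ is a ball in $\C^d$ whose
volume is a constant times $|\zeta|^d$. Integrating first in $z$, and
then in polar coordinates in $\zeta$, shows that the integral of
$|f_\eps|^2$ over either set is a positive constant, independent of
$\eps$, times
\[
\eps\int_0^R r^{2\eps-2-d}\,r^d\,r\,dr=\tfrac12R^{2\eps}.
\]
Consequently, there are constants $c,C>0$ such that
\begin{equation}\label{norms}
c\leq\|f_\eps\|_{L^2(E)}\leq\|f_\eps\|_{L^2(F)}\leq C,
\qquad 0<\eps<1 .
\end{equation}

Suppose now that $T$ is a compact solution operator. Choose
$\varphi\in C_0^\infty(U)$ with $\varphi=\overline w_1$ on $B\times E$.
Extended by zero, $\varphi f_\eps$ is a smooth function on $\D$. The
forms
\[
\alpha_\eps=\db(\varphi f_\eps)=f_\eps\,\db\varphi
\]
are $\db$-closed, and they are bounded in $L^2_{(0,1)}(\D)$ by
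\eqref{incl} and \eqref{norms}. Owing to the factor $\sqrt\eps$, they
tend to $0$ uniformly on compact subsets of $\D$ as $\eps\to0$. So they
tend to $0$ weakly, and compactness of $T$ gives
\begin{equation}\label{null}
\|T\alpha_\eps\|_{L^2(\D)}\to0\qquad(\eps\to0).
\end{equation}

On the other hand, $h_\eps=T\alpha_\eps-\varphi f_\eps$ is annihilated
by $\db$, hence holomorphic on $\D$. Fix $(z,\zeta)\in E$. By
\eqref{incl}, $h_\eps(\cdot,z,\zeta)$ is holomorphic near
$\overline B$, and the mean value property gives
$\int_Bw_1h_\eps\,dV(w)=0$. That is, $h_\eps(\cdot,z,\zeta)$ is
orthogonal to $\overline w_1$ in $L^2(B)$. Therefore
\[
\int_B|T\alpha_\eps|^2\,dV(w)
=\int_B|\overline w_1f_\eps(\zeta)+h_\eps|^2\,dV(w)
\geq|f_\eps(\zeta)|^2\int_B|w_1|^2\,dV(w).
\]
Integrating over $E$ and using \eqref{norms} yields
$\|T\alpha_\eps\|_{L^2(B\times E)}\geq c\,\|w_1\|_{L^2(B)}>0$ for all
$\eps$. This contradicts \eqref{null} and proves Theorem \ref{main}.

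\medskip

\emph{Remark 1.} The turning of the real normal along $M$, which is
removed by a change of coordinates in \cite{SS06}, is absorbed here by
the terms $\pm\frac12|\zeta|$ in \eqref{sandwich}. It affects the
openings of the two sectors, and so only the constants in
\eqref{norms}. The hypothesis on the null space of the Levi form serves
only to produce the outer region $F$. An inner region like $E$ exists
without it.

\section{Proof of Proposition \ref{higher}}

Keep the notation of section 2, and consider the $\db$-closed
$(0,q)$-forms
\[
\beta_\eps=\db\big(\varphi f_\eps\,
d\overline w_2\wedge\dots\wedge d\overline w_q\big)
=\alpha_\eps\wedge d\overline w_2\wedge\dots\wedge d\overline w_q .
\]
Like the $\alpha_\eps$, they tend weakly to $0$. It therefore suffices
to bound from below, uniformly in $\eps$, the norm of every square
integrable $(0,q-1)$-form $v$ with $\db v=\beta_\eps$.

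Let $v_l$ be the coefficient in $v$ of the product
$d\overline w_1\wedge\dots\wedge d\overline w_q$ with the factor
$d\overline w_l$ left out. On $B\times E$ we have
$\beta_\eps=f_\eps\,d\overline w_1\wedge\dots\wedge d\overline w_q$, so
that, in the sense of distributions,
\[
\sum_{l=1}^q(-1)^{l-1}\frac{\partial v_l}{\partial\overline w_l}
=f_\eps .
\]
As in \cite{CS09, D18}, we integrate by parts in $w$. Fix
$\eta\in C_0^\infty(B)$ with integral $1$, and test the equation
against $\eta(w)g(z,\zeta)$, where $g\in C_0^\infty(E)$. No derivative
falls on $g$, and we obtain
\[
\Big|\int_Ef_\eps\,g\,dV\Big|\leq
C'\,\|v\|_{L^2(B\times E)}\,\|g\|_{L^2(E)},
\]
where $C'$ depends only on $\eta$ and $q$. Since $C_0^\infty(E)$ is
dense in $L^2(E)$, \eqref{norms} gives
$\|v\|_{L^2(B\times E)}\geq c/C'$. Proposition \ref{higher} follows.

\end{document}
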